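\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ch}{\operatorname{char}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\J}{\mathcal{J}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}

\title{Permutation relations of alternating type:\\
a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ced\'o, Jespers and Okni\'nski determined the group, and the Jacobson
radical of the algebra, presented by generators $a_1,\ldots,a_n$ and
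relations $a_1\cdots a_n=a_{\sigma(1)}\cdots a_{\sigma(n)}$,
$\sigma\in\Alt_n$. A short proof of their theorem is given. The
computation of normal forms is replaced by an exchange identity
between two central elements. The analysis of chains of rewritings is
replaced by one invariant, obtained by deleting from a word the
factors that occur in the relations.
\end{abstract}

\section{Introduction}

An algebra presented by equalities between words of equal length is
the semigroup algebra of a graded monoid, and its ring theoretic
properties can often be read from this monoid and from the group with
the same presentation. Well known instances are the algebras
associated with set theoretic solutions of the Yang--Baxter equation
\cite{Itype} and the plactic algebras \cite{plactic}.

Another family was introduced by Ced\'o, Jespers and Okni\'nski in
\cite{perm}. For a subgroup $H$ of $\Sym_n$, consider the monoid
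$$S_n(H)=\langle a_1,\ldots,a_n\mid
a_1a_2\cdots a_n=a_{\sigma(1)}a_{\sigma(2)}\cdots a_{\sigma(n)},\
\sigma\in H\rangle,$$
the group $G_n(H)$ with this presentation, and the algebra
$K[S_n(H)]$ over a field $K$. The symmetric group and the group
generated by the cycle $(1,2,\ldots,n)$ are treated in \cite{perm},
where it is asked whether the radical of $K[S_n(H)]$ is always
nilpotent, finitely generated and given by a congruence. Ced\'o,
Jespers and Klein showed that the Jacobson radical is zero for abelian
$H$ \cite{abelian} and for $H$ of dihedral type \cite{dihedral}. For
the alternating group it need not be zero. This case was settled in
\cite{alt}, and our purpose is to give a simpler proof of the main
theorem of that paper.

We need some notation. The Jacobson radical of a ring $R$ is written
$\J(R)$. For a congruence $\eta$ on a monoid $M$, the kernel of
$K[M]\to K[M/\eta]$ is written $I(\eta)$; it is spanned by the
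differences $s-t$ with $(s,t)\in\eta$. The smallest congruence on $M$
with cancellative quotient is $\rho$. Finally, $\langle X\rangle$ and
$\gr(X)$ are the monoid and the group generated by $X$.

\begin{theorem}[Ced\'o, Jespers, Okni\'nski]\label{main}
Let $K$ be a field, $n\geq4$, $M=S_n(\Alt_n)$, $G=G_n(\Alt_n)$,
$z=a_1a_2\cdots a_n\in M$ and $e=a_1a_2a_1^{-1}a_2^{-1}\in G$.
\begin{itemize}
\item[(i)] $C=\{1,e\}$ and $D=\gr(a_1^2,\ldots,a_n^2)$ are central
subgroups of $G$, with $e\neq1$, $G/C\cong\mathbb{Z}^n$ and
$G/(CD)\cong(\mathbb{Z}/2\mathbb{Z})^n$.
\item[(ii)] $K[G]$ is noetherian and satisfies a polynomial identity
(is PI). Its Jacobson radical is zero if $\ch K\neq2$. If $\ch K=2$,
the radical equals $(1-e)K[G]$ and has square zero.
\item[(iii)] $z^2$ is central in $M$, the ideal $z^2M$ is
cancellative, and $G\cong(z^2M)\langle z^2\rangle^{-1}$. The algebra
$K[M/\rho]$ is noetherian and PI, and $\J(K[M])$ is nilpotent.
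\item[(iv)] For odd $n$, the element $z$ is central in $M$, and
$\J(K[M])$ is a nonzero finitely generated ideal of the form
$I(\eta)$, with $\eta$ a congruence on $M$.
\item[(v)] For even $n\geq6$, the radical $\J(K[M])$ is zero if
$\ch K\neq2$. If $\ch K=2$, it is a nonzero finitely generated ideal
of the form $I(\eta)$, with $\eta$ a congruence on $M$.
\end{itemize}
\end{theorem}

The analogue of $(v)$ for $n=4$ is the subject of a separate paper
\cite{alt4} and is not reproved here.

Two observations shorten the proof. The first is that $M$ has a
central element $\zeta$ such that
$$z^2xy=\zeta yx$$
for any two different generators $x,y$. Thus, in the presence of
$z^2$, a word can simply be sorted. This describes $G$, $\rho$ and
$z^2M$ for all $n\geq4$ at once. A similar sorting argument applies to
a larger ideal $T$ when $n\geq6$ is even, so the normal forms of
\cite[Lemmas~3.4--3.6]{alt} are not needed. (Numbers refer to the
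arXiv version.) The second observation is that, outside $T$, deleting
from a word a maximal family of disjoint factors representing $z$
gives an invariant of the element represented. This replaces
\cite[Lemmas~3.7--3.9]{alt} as well as the case analysis in the
original proof of $(iv)$. Beyond elementary ring theory, the only
result we quote is Bergman's theorem on the radical of a graded ring.

Several ingredients are taken from \cite{alt}, and all of them are
proved again below. They are the argument for
Proposition~\ref{support} (Proposition~2.6 there), the parity of
inversions, the identities of Lemma~\ref{shift}, the ideal $T$ with
its commutation rules and identity (\ref{swap}), and the congruences
$\eta$. For $n=4$, the central element $\zeta$ occurs in
\cite[Lemma~3.3]{alt}, and our verification that $z^2$ is central
extends the one given for $n=4$ in \cite[Lemma~3.2]{alt}. The exchange
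identity is a signed version of the identity $zxy=zyx$ in
$S_n(\Sym_n)$, used in \cite[Proposition~3.1]{perm}. The deletion of a
single factor $z$ is considered in \cite[Lemma~3.8]{alt}.

\section{General results}

In this section $n\geq3$, $H$ is any subgroup of $\Sym_n$, $M=S_n(H)$
and $z=a_1\cdots a_n\in M$. The generators are called \emph{letters},
and $|w|$ is the length of a word $w$. A \emph{block} is a word
$a_{\sigma(1)}\cdots a_{\sigma(n)}$ with $\sigma\in H$, and a block
\emph{of} $w$ is an occurrence of a block as a factor of $w$. Two words
represent the same element of $M$ precisely when they are connected by
a sequence of \emph{rewritings}, each replacing one block by another.
In particular, if $s\notin zM\cup Mz$, then no rewriting involves the
first or the last letter of a word for $s$.

The algebra $K[M]$ is graded by length. Bergman's theorem states that
the Jacobson radical of a $\mathbb{Z}$-graded ring is a homogeneous
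ideal; see \cite[Theorem~22.6]{passman}. We write $\supp(\alpha)$ for
the set of elements of $M$ with nonzero coefficient in
$\alpha\in K[M]$.

\begin{proposition}\label{support}
Let $J=\J(K[M])$.
\begin{itemize}
\item[(i)] $J\subseteq K[zM\cup Mz]$.
\item[(ii)] If $\alpha\in J$ and $s\in\supp(\alpha)$, then
$ysx\in zM\cup Mz$ for all letters $x,y$.
\item[(iii)] $J^3\subseteq K[Mz^2M]$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Otherwise there are a homogeneous $\alpha\in J$ and
$s\in\supp(\alpha)$ with $s\notin zM\cup Mz$. Clearly $s\neq1$. All
words for $s$ have the same first letter $y$ and the same last letter
$x$. Consider the words
$$w_1\,xy\,w_2\,xy\cdots w_k\,xy,$$
where each $w_i$ represents $s$. A block contains neither $xx$ nor
$yy$ and is longer than $xy$, so every block of such a word lies
inside some $w_i$. Hence these are all the words for $(sxy)^k$. By
comparing lengths, an equality $s_1xy\cdots s_kxy=(sxy)^k$ with
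$s_i\in\supp(\alpha)$ forces $s_i=s$ for all $i$. Thus
$(\alpha xy)^k\neq0$ for every $k$. This is impossible, because these
powers are homogeneous components of the inverse of $1-\alpha xy$.

$(ii)$ If $ysx\notin zM\cup Mz$, then no rewriting involves the outer
letters, so $ytx=ysx$ implies $t=s$. Hence $ysx\in\supp(y\alpha x)$,
contrary to $(i)$.

$(iii)$ Put $A=K[M]$. By $(i)$, $J\subseteq AzA$ and
$zJz\subseteq Az^2A$. Therefore $J^3\subseteq AzJzA\subseteq Az^2A$.
\end{proof}

\section{The monoid $S_n(\Alt_n)$}

From now on $n\geq4$ and $M=S_n(\Alt_n)$. The symbols $a,b,c,d,x,y$
denote letters. An \emph{arrangement} is a word containing each letter
exactly once, so that the blocks are the even arrangements.

We first record the evident invariants of a word
$w=a_{i_1}\cdots a_{i_l}$. Its \emph{multidegree}
$\deg w\in\mathbb{Z}^n$ counts the occurrences of each letter, and
$\inv w$ is the number of pairs $j<k$ with $i_j>i_k$. Let $\Gamma$ be
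the group $\{\pm1\}\times\mathbb{Z}^n$ with product
$$(\varepsilon,p)(\delta,q)=
\bigl(\varepsilon\delta(-1)^{\sum_{i>j}p_iq_j},\,p+q\bigr),$$
the familiar group of signed monomials in anticommuting variables. The
map $w\mapsto((-1)^{\inv w},\deg w)$ is multiplicative and takes the
same value on all blocks. It therefore defines a homomorphism
$$\phi\colon M\longrightarrow\Gamma.$$
Interchanging two adjacent different letters of a word changes the
sign of its image.

A word of at most $n-2$ different letters is a prefix of some block
and a suffix of some block, since two of the remaining letters can be
used to adjust the parity. Moreover, if $uv$ is a block and $|u|=k$,
then
\begin{equation}\label{overlap}
vu'\text{ is a block}\iff
u'\text{ is a permutation of $u$ of sign }(-1)^{k(n-k)}.
\end{equation}
When this holds, $uz=uvu'=zu'$ in $M$.

\begin{lemma}\label{shift}
Let $a,b,c$ be different letters.
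\begin{itemize}
\item[(i)] $abz=zab$. If $n$ is odd, then $z$ is central.
\item[(ii)] If $abc$ is a prefix of a block, then $abcz=bcaz$. If it
is a suffix of a block, then $zabc=zbca$.
\item[(iii)] If $n$ is even and $abc$ is a prefix of a block, then
$abcz=zbac$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts $(i)$ and $(iii)$ are the cases $k=2,1,3$ of the preceding
remark. If $abcv$ is a block, then so is $bcav$, and $z\in vM$. This
gives the first claim in $(ii)$, and the second is symmetric.
\end{proof}

By $(i)$, $z$ commutes with every word of even length without repeated
letters, and with every arrangement.

\begin{lemma}\label{exchange}
The following hold in $M$.
\begin{itemize}
\item[(i)] The element $\zeta=zw=wz$ is the same for all odd
arrangements $w$.
\item[(ii)] $z^2$ and $\zeta$ are central.
\item[(iii)] $z^2xy=\zeta yx$ whenever $x\neq y$.
\end{itemize}
\end{lemma}

\begin{proof}
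$(i)$ The cycles $(i,i+1,i+2)$ generate $\Alt_n$. So it suffices to
show that $zw=z\,p\,bca\,q$ for every odd arrangement $w=p\,abc\,q$.
If $|p|$ is even, then $abc$ is a suffix of a block (for $n=4$, of
$q\,abc$), and
$$zw=p\,z\,abc\,q=p\,z\,bca\,q=z\,p\,bca\,q.$$
If $|p|$ is odd, then $abc$ is a prefix of a block (for $n=4$, of
$abc\,p$), and
$$zw=p\,abc\,z\,q=p\,bca\,z\,q=z\,p\,bca\,q.$$

$(ii)$ Let $n$ be odd, so that $z$ is central. Given $x$, choose an
odd arrangement $xv$. Then $vx$ is odd too, and
$\zeta x=zxvx=xzvx=x\zeta$.

Let $n$ be even. Given $x$, choose blocks $vx$ and $xv'$. Then $xv$
and $v'x$ are odd, so
$$\zeta x=z(xv)x=zxz=x(v'x)z=x\zeta.$$
Given $a$, choose $b,c$ such that $abc$ is a prefix of a block, and
choose blocks $bcu$ and $bva$. Then $bav$ is a block because $|v|$ is
even, and $zcu=zva$ because $z\in Mb$. By Lemma~\ref{shift},
$$az^2=az\,bcu=abc\,z\,u=z\,bac\,u=ba\,z\,cu=ba\,z\,va
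=z\,bav\,a=z^2a.$$

$(iii)$ Choose a block $yxv$. Then $vxy$ is odd, and
$$z^2xy=z\,yxv\,xy=yx\,z\,vxy=yx\zeta=\zeta yx,$$
as required.
\end{proof}

\begin{corollary}\label{sort}
For $s,t\in M$, we have $\phi(s)=\phi(t)$ if and only if $z^2s=z^2t$.
Hence $\phi$ is injective on $z^2M$, and $(s,t)\in\rho$ if and only if
$\phi(s)=\phi(t)$.
\end{corollary}

\begin{proof}
A word $w$ of multidegree $m$ is sorted into
$a^m=a_1^{m_1}\cdots a_n^{m_n}$ by $\inv w$ interchanges of adjacent
different letters. By Lemma~\ref{exchange}, each interchange is
compensated by exchanging the central factors $z^2$ and $\zeta$. So
$z^2w=z^2a^m$ if $\inv w$ is even, and $z^2w=\zeta a^m$ otherwise.
Thus $\phi(s)=\phi(t)$ implies $z^2s=z^2t$. The latter implies
$(s,t)\in\rho$, which in turn implies $\phi(s)=\phi(t)$, as $\Gamma$
is a group. Finally, $\phi(z^2s)=\phi(z^2t)$ gives $\phi(s)=\phi(t)$
and hence $z^2s=z^2t$.
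\end{proof}

Let $T$ be the two-sided ideal of $M$ generated by the elements
$abcz$, where $a,b,c$ are different letters. The next two lemmas
concern the elements inside and outside $T$, respectively.

\begin{lemma}\label{inside}
If $n\geq6$ is even, then $\phi$ is injective on $T$.
\end{lemma}

\begin{proof}
For different letters $a,b,c$, put $[abc]=\{abcz,bacz\}$. By
Lemma~\ref{shift},
$$[abc]=\{uz,u'z\}=\{zu,zu'\}$$
for any two permutations $u,u'$ of $abc$ of opposite parity. In
particular, the order of the letters in the bracket is irrelevant.
For $x\notin\{b,c\}$ we get
$$[abc]x=\{abczx,acbzx\}=\{azbcx,azcbx\}=a[bcx].$$
Taking $x=a$ shows that the set $[abc]$ commutes with $a$, and so also
with $b$ and $c$. For any other letter $d$, three applications give
$[abc]d=a[bcd]=[abd]c=d[abc]$. Hence every bracket commutes, as a set,
with every letter, and
\begin{equation}\label{trade}
[abc]d=[bcd]a.
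\end{equation}
Next let $x\neq y$, and name the letters of the bracket so that
$c\notin\{x,y\}$. Then
\begin{equation}\label{swap}
z\,abc\,xy=ab\,z\,cxy=ab\,cyx\,z=abc\,z\,yx.
\end{equation}
The same holds with $a$ and $b$ interchanged, so $[abc]xy=[abc]yx$.

Consequently the set $[abc]w$ does not change when the letters of the
word $w$ are permuted. By (\ref{trade}), it also does not change when
a letter of the bracket is traded for a letter of $w$ that is not in
the bracket. So it depends only on the multidegree of $abcw$. Every
element of $T$ lies in such a set, and two elements of $T$ with the
same multidegree therefore lie in the same one. But $\phi$
distinguishes the two members of $[abc]w$.
\end{proof}

\begin{lemma}\label{outside}
Let $n\geq5$ and $s\in M\setminus T$. Take a word $w$ for $s$, and
delete from it a maximal family of pairwise disjoint blocks. The
remaining word $r(s)$ depends only on $s$.
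\end{lemma}

\begin{proof}
Two different overlapping blocks $uv$ and $vu'$ of $w$ form a factor
$uvu'$, which represents $uz$. Since $s\notin T$, we have $|u|\leq2$,
and then (\ref{overlap}) shows that $u'$ is the word $u$. Thus
deleting either of the two blocks leaves the same word.

If two blocks of $w$ overlap a third, their starting positions differ
by at most $4<n$, so they overlap each other. Hence overlapping is an
equivalence relation on the blocks of $w$, and a maximal disjoint
family consists of one block from each class. By the first paragraph,
changing the block chosen in one class does not change the remaining
word. So this word depends only on $w$.

Now let $w'$ arise from $w$ by rewriting a block $B$ as $B'$. Choose a
maximal disjoint family in $w$ that contains $B$. The blocks of $w'$
disjoint from $B'$ are exactly the blocks of $w$ disjoint from $B$.
Hence replacing $B$ by $B'$ gives a maximal disjoint family in $w'$,
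and the two deletions leave the same word.
\end{proof}

\begin{corollary}\label{residue}
Let $n\geq5$.
\begin{itemize}
\item[(i)] $za_1^2a_2\neq za_2a_1^2$.
\item[(ii)] If $n$ is even, then $\J(K[M])\subseteq K[T]$.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Neither element lies in $T$, since only two letters occur in it
more than once. Their images under $r$ are the different words
$a_1^2a_2$ and $a_2a_1^2$.

$(ii)$ Let $s\in M\setminus T$. By Proposition~\ref{support}$(ii)$, it
suffices to find letters $x,y$ with $ysx\notin zM\cup Mz$. This is
trivial for $s=1$, so let $s\neq1$. Take for $y$ and $x$ the first and
the last letter of $r(s)$, or arbitrary letters if $r(s)$ is empty.

Let $w$ be any word for $s$. If $w$ ends with a block, then $ywx$ does
not, by (\ref{overlap}) with $k=1$ and $n$ even. Otherwise the last
letter of $w$ survives in $r(s)$, so $ywx$ ends with $xx$. In neither
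case does $ywx$ end with a block, and symmetrically it does not begin
with one. So all its blocks lie inside $w$. It follows that the words
$ywx$, with $w$ representing $s$, are all the words for $ysx$, and
that $ysx\notin zM\cup Mz$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Throughout this section $J=\J(K[M])$. We use the elementary fact that
an algebra which is a finite module over a finitely generated central
subalgebra is noetherian and PI.

\medskip
{\it Proof of $(i)$.} By Lemma~\ref{exchange}, $\zeta z^{-2}$ is
central in $G$ and $xy=\zeta z^{-2}yx$ for all $x\neq y$. Hence
$\zeta z^{-2}=e$, and interchanging $x$ and $y$ gives $e^2=1$. So the
squares $a_i^2$ are central, and every element of $G$ has the form
$e^ka^m$ with $k\in\{0,1\}$ and $m\in\mathbb{Z}^n$. The homomorphism
$G\to\Gamma$ induced by $\phi$ sends this element to $((-1)^k,m)$, and
is therefore an isomorphism. It maps $C$ onto $\{\pm1\}\times\{0\}$
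and $CD$ onto $\{\pm1\}\times2\mathbb{Z}^n$, which proves $(i)$.

We now identify $\Gamma$ with $G$ and extend $\phi$ linearly to
$K[M]\to K[G]$. By Corollary~\ref{sort}, $\ker\phi=I(\rho)$.

\medskip
{\it Proof of $(ii)$.} The algebra $K[G]$ is a finite module over
$K[D]$, so it is noetherian and PI. Put
$$N=(1-e)K[G]\cap(1+e)K[G].$$
Then $N^2=0$. Moreover, $N=0$ if $\ch K\neq2$, and $N=(1-e)K[G]$ if
$\ch K=2$.

Each of the algebras $K[G]/(1\pm e)K[G]$ has the basis $a^m$,
$m\in\mathbb{Z}^n$, with $a^pa^q=\pm a^{p+q}$. Comparing the
lexicographically highest and lowest terms of a product shows that its
units are scalar multiples of basis elements. If $\alpha\in K[G]$ has
nonzero image in one of these algebras, then for large $k$ the image
of $1+\alpha a_1^k$ has at least two terms, so $1+\alpha a_1^k$ is not
a unit. This cannot happen for $\alpha\in\J(K[G])$ or for
$\alpha\in\phi(J)$. Since $N$ is nilpotent, we conclude that
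\begin{equation}\label{image}
\J(K[G])=N\qquad\text{and}\qquad\phi(J)\subseteq N.
\end{equation}

\medskip
{\it Proof of $(iii)$.} By Lemma~\ref{exchange} and
Corollary~\ref{sort}, $z^2$ is central and $z^2M$ embeds in $G$. As
$z^2\in xM$ for every letter $x$, inverting $z^2$ inverts all letters.
So every element of $G$ has the form
$\phi(s)z^{-2k}=\phi(z^2s)z^{-2k-2}$, that is,
$G\cong(z^2M)\langle z^2\rangle^{-1}$. By
Proposition~\ref{support}$(iii)$ and (\ref{image}),
$$J^3\subseteq K[z^2M]\cap\ker\phi=0.$$

Let $Q\subseteq I(\rho)$ be the ideal generated by the finitely many
differences $s-t$, where $s,t\in M$ have length at most $2n+1$ and
$\phi(s)=\phi(t)$. The squares $a_i^2$ are central modulo $Q$. A word
$w$ of length $2n+1$ contains some letter $x$ at least three times.
Deleting two of these occurrences leaves a word $v$ involving the same
letters as $w$. If $\phi(w)\neq\phi(x^2v)$, then $w$ is not a power of
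$x$, and we can correct the sign by interchanging two adjacent
different letters of $v$. Thus $w\equiv x^2v\pmod Q$ for a word $v$ of
length $2n-1$. It follows that the words of length at most $2n$
generate $K[M]/Q$ as a module over the central subalgebra generated by
the $a_i^2$. Hence $K[M]/Q$ is noetherian and PI, and so is its image
$K[M/\rho]$. This proves $(iii)$. It also shows that
\begin{equation}\label{fg}
\text{every ideal of $K[M]$ containing $I(\rho)$ is finitely
generated.}
\end{equation}

\medskip
{\it Proof of $(iv)$ and $(v)$.} If $n$ is odd, then $z$ is central by
Lemma~\ref{shift}, and we put $U=zM$. If $n\geq6$ is even, we put
$U=T$. In both cases $U$ is an ideal of $M$ with two properties:
\begin{itemize}
\item $J\subseteq K[U]$, by Proposition~\ref{support}$(i)$ or
Corollary~\ref{residue}$(ii)$;
\item $\phi$ is injective on $U^2=\{st\mid s,t\in U\}$, by
Corollary~\ref{sort} or Lemma~\ref{inside}.
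\end{itemize}
Let $L=\phi^{-1}(N)$. By (\ref{image}), $J\subseteq K[U]\cap L$. The
square of the latter ideal lies in $K[U^2]\cap\ker\phi=0$. Therefore
$$J=K[U]\cap L.$$
Now $L=I(\theta)$, where $\theta=\rho$ if $\ch K\neq2$, and $\theta$
is equality of multidegrees if $\ch K=2$. An element lies in
$I(\theta)$ exactly when its coefficients sum to zero on each
$\theta$-class. Hence $J=I(\eta)$ for the congruence
$$\eta=\bigl(\theta\cap(U\times U)\bigr)\cup\{(s,s)\mid s\in M\}.$$

Let $n$ be odd. Since $\phi(z)$ is a unit, $J=zK[M]\cap L=zL$. This
ideal is finitely generated, by (\ref{fg}) and the centrality of $z$.
It contains $z(a_1^2a_2-a_2a_1^2)$, which is nonzero by
Corollary~\ref{residue}$(i)$.

Let $n\geq6$ be even. By Lemma~\ref{inside}, $\phi$ maps $J$
bijectively onto an ideal of the noetherian algebra
$\phi(K[M])\cong K[M/\rho]$. So $J$ is finitely generated. If
$\ch K\neq2$, then $\phi(J)\subseteq N=0$ and thus $J=0$. If
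$\ch K=2$, then $J$ contains $a_1a_2a_3z-a_2a_1a_3z$, whose image
under $\phi$ is nonzero. All parts of Theorem~\ref{main} are now
proved.$\qed$

\end{document}
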